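\documentclass[10pt,a4paper,oneside,reqno]{amsart}
\usepackage[totalwidth=14.1cm,totalheight=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\step}[1]{\medskip\noindent\textbf{\emph{Step #1}:}\ }

\begin{document}

\title[Rigidity of hyperbolic cone-manifolds]{Rigidity of hyperbolic cone-manifolds\\ in dimension four and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed hyperbolic cone 3-manifold singular along a link, with cone angles less than $2\pi$, can always be deformed by varying the angles. Riolo and Seppi asked whether any such deformation exists in dimension four with singular locus an embedded surface, and whether Danciger's regeneration theorem extends to higher dimension.

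We show that a closed hyperbolic cone-manifold of dimension $n\geq4$, singular along a connected submanifold with cone angle at most $\pi$, has no deformation at all, even if the angle is free to vary. The same holds for any number of singular components when the angles are small. In odd dimension $n\geq5$ we show that the volume is constant under deformation, with no assumption on the angles or on the number of components. Hence in these dimensions there is no geometric transition with smooth singular locus.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Thurston, cone singularities have been the standard way to deform hyperbolic 3-manifolds in spite of Mostow rigidity. Hodgson and Kerckhoff \cite{HK} proved that, if the singular locus is a link and the cone angles are at most $2\pi$, then the angles are local coordinates on the deformation space. Kojima \cite{Koj} proved that angles at most $\pi$ can be decreased all the way to zero. When the angles increase, the structure may collapse \cite{CHK,BLP}. Danciger \cite{Dan} found that some collapses continue, through a half-pipe structure, into Anti-de Sitter geometry. He obtained this \emph{geometric transition} from a regeneration theorem for closed half-pipe 3-manifolds singular along a knot.

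The basic examples in dimension four come from a deforming polytope of Kerckhoff and Storm \cite{KS10}. From it, Martelli and Riolo \cite{MR} built flexible cone 4-manifolds singular along an immersed surface, and Riolo and Seppi \cite{RS1} built geometric transitions singular along a foam. The corresponding character varieties are described in \cite{RS2}. In none of these examples is the singular locus a manifold, and two problems are raised in those papers.
\begin{itemize}
\item Can a finite-volume hyperbolic cone 4-manifold singular along an \emph{embedded} surface be deformed at all \cite[Introduction]{RS1}?
\item Does Danciger's theorem extend to dimension $n\geq4$, under the hypothesis that the first cohomology group with coefficients in $\R^{1,n-1}$ has dimension one \cite[Section 1.5]{RS2}?
\end{itemize}
We study both problems for closed manifolds of any dimension $n\geq4$.

\subsection{The rigidity theorem}

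In this paper the singular locus of a cone-manifold is always a non-empty closed submanifold of codimension two. We call a hyperbolic cone structure \emph{locally rigid} if all nearby cone structures are isometric to it. The cone angles of the nearby structures are not prescribed.

\begin{theorem}\label{teo:main}
Let $M$ be a closed hyperbolic cone-manifold of dimension $n\geq4$ with singular locus $\Sigma$. Then $M$ is locally rigid in each of the following cases:
\begin{enumerate}
\item $\Sigma$ is connected and the cone angle is at most $\pi$;
\item $\Sigma$ is connected, the cone angle is less than $2\pi$, and $n$ is odd;
\item all the cone angles are less than a constant $\varepsilon_n>0$ depending only on $n$.
\end{enumerate}
\end{theorem}

Item (1) is a special case of a statement for any number of components. For instance, if all the angles are less than $\pi$, one can neither vary a single angle keeping the others fixed, nor scale all of them by a common factor.

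\begin{theorem}\label{teo:lines}
Let $M$ be a closed hyperbolic cone-manifold of dimension $n\geq4$ with vector of cone angles $\alpha\in(0,\pi]^s$. Let $c\in[0,\infty)^s$ be non-zero, with $c_j>0$ whenever $\alpha_j=\pi$. Then every nearby cone structure with angle vector on the line $\alpha+\R c$ is isometric to $M$.
\end{theorem}

Item (2) follows from a conservation law, which holds for arbitrary cone angles.

\begin{theorem}\label{teo:odd}
The volume of a closed hyperbolic cone-manifold of odd dimension $n\geq5$ is constant under deformation.
\end{theorem}

\subsection{Two consequences}

A geometric transition includes a path of hyperbolic cone structures that converges to a half-pipe structure after being stretched, in one direction, by a factor tending to infinity. The volume tends to zero along this path. Theorem \ref{teo:odd} therefore gives:

\begin{cor}\label{cor:transition}
In odd dimension $n\geq5$, no closed half-pipe manifold with cone singularities along a submanifold regenerates to a path of hyperbolic cone structures, whatever its cohomology. In particular there is no geometric transition of this kind.
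\end{cor}

The cone angle thus behaves like an arithmetic invariant rather than a parameter.

\begin{cor}\label{cor:algebraic}
Fix a closed manifold $M$ of dimension $n\geq4$ and a connected submanifold $\Sigma$. Only finitely many $\alpha\in(0,\pi]$ occur as the cone angle of a hyperbolic cone structure on $(M,\Sigma)$, and for each of them $\cos\alpha$ is algebraic. If $n$ is odd, the same holds for $\alpha\in(0,2\pi)$.
\end{cor}

\subsection{About the result}

Cone-manifolds of this type exist in every dimension, with arbitrarily small angles, by the constructions of Gromov and Thurston \cite{GT}. The closest earlier result is due to Montcouquiol \cite{Mon05}, who proved that they are infinitesimally rigid \emph{relative to the cone angles} if these are less than $2\pi$. For angles less than $\pi$ he also showed that every variation of the angles is realised by an infinitesimal Einstein deformation \cite{Mon06}. Our theorems say that such variations cannot be realised by hyperbolic metrics. They are also a counterpart in codimension two of the rigidity of hyperbolic manifolds with totally geodesic boundary, proved by Kerckhoff and Storm \cite{KS12}.

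Theorem \ref{teo:main} answers the first problem negatively for closed manifolds and connected surfaces, in the range of angles of Kojima's theorem. Corollary \ref{cor:transition} rules out an analogue of Danciger's theorem with smooth singular locus in all odd dimensions $n\geq5$. We do not settle the two problems completely. Cusps are not treated, nor are angles moving in opposite directions outside case (3). In even dimension, angles between $\pi$ and $2\pi$ remain open, and so does the existence of a transition.

\subsection{The three arguments}

For Theorem \ref{teo:lines} we follow Kojima's strategy, but to reach a contradiction. By Montcouquiol's theorem and analyticity, a deformation along the line continues until the structure degenerates. We show that it cannot degenerate while the angles decrease. As in \cite{Koj,BLP} we rescale and examine Euclidean limits. A flat strip argument, reminiscent of \cite{Per}, reduces these to products of a Euclidean space with a compact cone-manifold of dimension two or three. In the second case we use the work of Porti and Weiss \cite{PW}. Short geodesics are excluded by their effect on the volume, as in the usual geometric proof of Wang's finiteness theorem \cite{Wang}. So some angle tends to zero while the volume stays bounded. For $n=3$ this produces a cusp. For $n\geq4$ it is impossible, because the volume of $\Sigma$ is a topological invariant.

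For small angles we compare a hyperbolic deformation with the explicit Einstein deformation of a tube used by Fine and Premoselli \cite{FP} (see also \cite{HJ}). The two would have to be close, but the second has non-zero Weyl curvature.

Theorem \ref{teo:odd} uses the idea of Gaifullin's proof of the bellows conjecture in odd-dimensional hyperbolic spaces \cite{Gai}: the monodromy of the complexified volume is both real and purely imaginary. We apply it on a representation variety, and Mostow rigidity of $\Sigma$ takes the place of the rigidity of the faces of a polyhedron.

\subsection*{Organisation of the paper}

Section \ref{sec:prelim} contains the definitions and the local deformation theory. Small angles are treated in Section \ref{sec:small}. We prove Theorem \ref{teo:lines} in Section \ref{sec:decrease} and Theorem \ref{teo:odd} in Section \ref{sec:odd}, where we also conclude the proofs of Theorem \ref{teo:main} and Corollary \ref{cor:algebraic}.

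\section{Cone-manifolds and their deformations}\label{sec:prelim}

From now on $n\geq4$, $M$ is a closed connected $n$-manifold, and $\Sigma$ is a closed submanifold of codimension two with components $\Sigma_1,\ldots,\Sigma_s$, $s\geq1$.

\subsection{Cone structures}

For $\alpha>0$, let $\Hyp^n_\alpha$ be the completion of $(0,\infty)\times\R/\alpha\Z\times\Hyp^{n-2}$ for the metric
$$dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,g_{\Hyp^{n-2}}~.$$
Its \emph{axis} is $\{r=0\}$. A \emph{hyperbolic cone structure} $g$ on $(M,\Sigma)$ with angles $(\alpha_1,\ldots,\alpha_s)$ is a metric modelled on $\Hyp^n$ away from $\Sigma$, and on $\Hyp^n_{\alpha_j}$ and its axis along $\Sigma_j$. Euclidean cone structures are defined in the same way.

Let $X$ be the compact manifold obtained from $M$ by replacing each $\Sigma_j$ with its unit normal bundle $\partial_jX$. Set $\Pi=\pi_1X$ and $P_j=\pi_1\partial_jX$, and let $m_j\in P_j$ be the meridian. The developing map extends to the universal cover $\widetilde X$, and we topologise cone structures by smooth convergence of developing maps on compact sets. Let $\rho\colon\Pi\to\mathrm{Isom}(\Hyp^n)$ be the holonomy. The group $\rho(P_j)$ preserves a subspace $A_j$ of codimension two, and $\rho(m_j)$ is a rotation by $\alpha_j$ about $A_j$.

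We use three standard facts; see \cite{CHK} for the first two and \cite{BBI} for the geometry of spaces with a lower curvature bound.

\emph{The Ehresmann--Thurston principle.} Suppose that $\rho'$ and $A_j'$ are close to $\rho$ and $A_j$, that $\rho'(P_j)$ preserves $A_j'$, and that $\rho'(m_j)$ fixes it pointwise. Then these data come from a nearby cone structure, unique up to isotopy. Indeed $\pi_1\Sigma_j$ still acts on $A'_j$ as a cocompact lattice, so the deformed structure on the complement of a tube can be filled in.

\emph{The Schl\"afli formula.} The volume $V_j$ of $\Sigma_j$ does not depend on the cone structure, by the Gauss--Bonnet theorem if $n=4$ and by Mostow rigidity if $n\geq5$. The formula then says that
\begin{equation}\label{eq:schlafli}
\Vol(g)+\frac1{n-1}\sum_jV_j\alpha_j\quad\text{is locally constant.}
\end{equation}
(The data $(\rho',A'_j)$ form a semialgebraic set, so nearby structures are joined by piecewise smooth paths.)

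\emph{Comparison geometry.} If the angles are less than $2\pi$, a complete hyperbolic (resp.\ Euclidean) cone-manifold has curvature at least $-1$ (resp.\ $0$) in the sense of Alexandrov. A minimising geodesic with a singular interior point is contained in the singular locus.

\subsection{Chords}

\begin{defi}[Chord]
A \emph{chord} is a non-constant geodesic segment whose ends are singular and whose interior points are regular. We denote by $\delta$ the least length of a chord.
\end{defi}

A shortest chord is orthogonal to $\Sigma$, and the open tube of radius $\delta/2$ about $\Sigma$ is embedded. Let $N_j=\Hyp^n_{\alpha_j}/\pi_1\Sigma_j$ be the normal bundle of $\Sigma_j$ with the model metric. Let $L_j$ be the first time at which a geodesic leaving $\Sigma_j$ orthogonally meets $\Sigma$ again. Thus $\delta=\min_jL_j$. The normal exponential map is a local isometry on $\{r<L_j\}\subset N_j$. It is an embedding on $\{r<L_j/2\}$, since a first self-contact of the tube at radius $R$ produces a normal chord of length $2R$.

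\begin{lemma}\label{lem:contact}
Let $y\in N_j$ be a point with $r=L_j$ that is mapped into $\Sigma$. Every geodesic loop at $y$ in $N_j\smallsetminus\Sigma_j$ has length at least $\delta$. In particular, if $\alpha_j<\pi$ then
\begin{equation}\label{eq:tube}
\delta\leq\alpha_j\sinh L_j~.
\end{equation}
\end{lemma}

\begin{proof}
The function $\sinh r$ is strictly convex away from the axis. Hence the interior of the loop lies in $\{0<r<L_j\}$, and its image in $M$ is a chord. If $\alpha_j<\pi$, the normal disc through $y$ contains a geodesic loop at $y$ around the apex, which is shorter than the circle of radius $L_j$.
\end{proof}

Developing a chord into $\Hyp^n$, the singular locus near its ends determines two subspaces $A$ and $B$ of codimension two, which we call its \emph{axes}.

\begin{lemma}\label{lem:slide}
The axes of a chord of length less than $2\delta$ are at distance at least $\delta$.
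\end{lemma}

\begin{proof}
Otherwise, move the ends of the developed chord linearly in $A$ and $B$ to two points at distance less than $\delta$. By convexity, all the intermediate segments are shorter than $2\delta$. We claim that they lift to a continuous family of chords, which is absurd. Lifting is an open condition. Every chord leaves the tube of radius $\delta/2$, so a limit of the lifted chords is still transverse to $\Sigma$ at its ends. If it had a singular interior point, it would contain two chords and have length at least $2\delta$. So lifting is also a closed condition.
\end{proof}

\subsection{The local deformation space}

In this subsection the angles are less than $2\pi$. A cocycle $u\in Z^1_{\mathrm{Ad}\,\rho}(\Pi,\mathfrak{so}(1,n))$ is \emph{admissible} if each $u(m_j)$ is tangent, at $\rho(m_j)$, to the manifold of rotations about subspaces of codimension two. It then determines variations $\dot\alpha_j$ of the angles.

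Choose a vector field $Z$ on the universal cover of $M\smallsetminus\Sigma$ that differs from its translate by $\gamma$ by the Killing field $u(\gamma)$, for all $\gamma\in\Pi$. The tensor $h=\mathcal L_Zg$ descends to $M\smallsetminus\Sigma$, and we say that it \emph{represents} $u$. If $h$ is the Lie derivative of $g$ along a vector field of $M\smallsetminus\Sigma$, then $u$ is a coboundary.

We call a tensor near $\Sigma$ \emph{tame} if its expression in cylindrical coordinates is independent of $\theta$ and defines a smooth tensor on $\Hyp^n$ near the axis.

\begin{lemma}\label{lem:standard}
Every admissible cocycle is represented by a tensor $h$ such that $h-2\frac{\dot\alpha_j}{\alpha_j}\sinh^2r\,d\theta^2$ is tame near $\Sigma_j$, for all $j$.
\end{lemma}

\begin{proof}
It suffices to construct $Z$ near each $\Sigma_j$. Let $\mathfrak z=\mathfrak{so}(1,n-2)\oplus\R\,\partial_\theta$ be the Lie algebra of the stabiliser of $A_j$. The normal subgroup $\langle m_j\rangle$ of $P_j$ has no invariant vector in $\mathfrak z^\perp$, hence no cohomology there. So $H^1(P_j,\mathfrak z^\perp)=0$, and up to a coboundary $u|_{P_j}$ takes values in $\mathfrak z$. By admissibility $u(m_j)=\dot\alpha_j\partial_\theta$. Subtract the cocycle of the field $\frac{\dot\alpha_j}{\alpha_j}\theta\,\partial_\theta$, which gives the displayed term. What remains is a cocycle of $\pi_1\Sigma_j$ with values in $\mathfrak z$. Choose a smooth map $\zeta\colon\Hyp^{n-2}\to\mathfrak z$ equivariant for the associated affine action. The field whose value at $(r,\theta,x)$ is that of the Killing field $\zeta(x)$ realises this cocycle and is tame.
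\end{proof}

\begin{theorem}[Montcouquiol \cite{Mon05}]\label{teo:mont}
On a closed hyperbolic cone-manifold with angles less than $2\pi$, every infinitesimal Einstein deformation $h$ with $h,\nabla h\in L^2$ is the Lie derivative of $g$ along a vector field of $M\smallsetminus\Sigma$.
\end{theorem}

\begin{prop}\label{prop:local}
The angle vectors of the cone structures near $g$ form a germ of real analytic subset $\mathcal A\subset\R^s$, and two structures near $g$ with the same angles are isometric. If every admissible cocycle is a coboundary, then $g$ is locally rigid.
\end{prop}

\begin{proof}
The representations near $\rho$ that send the meridians to rotations form an analytic set. Intersect it with an analytic submanifold complementary to the conjugacy orbit of $\rho$. We get a set $\mathcal S$ that contains a conjugate of every nearby holonomy, and whose points are holonomies of nearby cone structures. The linearised equations of $\mathcal S$ define a complement $T$ of the coboundaries in the admissible cocycles. By the implicit function theorem, $\mathcal S$ lies in an analytic submanifold with tangent space $T$. By Lemma \ref{lem:standard} and Theorem \ref{teo:mont}, the differential of the angle map is injective on $T$. So the angle map extends to a local analytic embedding of this submanifold, and all the assertions follow.
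\end{proof}

\section{Rigidity at small cone angles}\label{sec:small}

In this section we prove the following.

\begin{prop}\label{prop:small}
There is $R_n$ such that, if the cone angles are less than $\pi$ and $\delta\geq2R_n$, then every admissible cocycle is a coboundary.
\end{prop}

We write $\mathcal E$ for twice the linearisation of $g\mapsto\mathrm{Ric}+(n-1)g$, and $\mathcal K$ for the linearisation of the difference between the curvature tensor and that of constant curvature $-1$. Both vanish on tensors that are locally Lie derivatives of $g$. Let $\beta(k)=-\mathrm{div}\,k+\frac12d\,\mathrm{tr}\,k$ be the Bianchi operator. Then (see \cite{Mon05})
$$\beta(\mathcal L_Zg)=\nabla^*\nabla Z+(n-1)Z~,\qquad \mathcal Ek=\nabla^*\nabla k-2k+2(\mathrm{tr}\,k)g\quad\text{if }\beta(k)=0~.$$

\subsection{A model deformation}

\begin{lemma}\label{lem:model}
There is a tensor $b=b_1(r)dr^2+b_2(r)d\theta^2+b_3(r)g_{\Hyp^{n-2}}$, depending only on $n$, such that:
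\begin{enumerate}
\item $\mathcal Eb=0$, while $\mathcal Kb$ vanishes nowhere;
\item $b-2\sinh^2r\,d\theta^2$ is tame near the axis;
\item $b$ and its covariant derivatives are $O(e^{-(n-1)r})$ as $r\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $a$, set $U=w^2-1+aw^{3-n}$, and let $w_a=1-a/2+O(a^2)$ be the largest zero of $U$. The metrics
$$g_a=\frac{dw^2}U+U\,d\theta^2+w^2g_{\Hyp^{n-2}}~,\qquad w>w_a~,$$
satisfy $\mathrm{Ric}=-(n-1)g_a$ \cite{FP}, and $g_0$ is our model with $w=\cosh r$. The planes tangent to $\Hyp^{n-2}$ have curvature $-1-aw^{1-n}$. So the derivative in $a$ satisfies (1). Computed at fixed $w$, it equals $w^{3-n}(d\theta^2-dw^2/U^2)$ and satisfies (3).

Now let $r$ be the distance from $w=w_a$. Then $w(r)$ solves $w''=U'(w)/2$ with $w(0)=w_a$ and $w'(0)=0$, so it is even in $r$ and smooth in $(a,r)$. We have
$$g_a=dr^2+w'(r)^2d\theta^2+w(r)^2g_{\Hyp^{n-2}}~,\qquad w''(0)=1+\tfrac{2-n}2a+O(a^2)~.$$
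Hence the derivative at fixed $r$ is $(2-n)\sinh^2r\,d\theta^2$ plus a tame tensor. The two derivatives differ by the Lie derivative of $g_0$ along a radial field. We interpolate between them by cutting off this field, and multiply by $2/(2-n)$.
\end{proof}

\subsection{Comparison with the model}

\begin{proof}[Proof of Proposition \ref{prop:small}]
Represent an admissible cocycle by $h$ as in Lemma \ref{lem:standard}. Set
$$R=\delta/2\geq3~,\qquad a_j=\dot\alpha_j/\alpha_j~,\qquad S=\sum_ja_j^2\alpha_jV_j~.$$
Let $h_0$ be $a_jb$ on the tube about $\Sigma_j$, cut off between $r=R-1$ and $r=R$. With $L^2$ norms, and constants $C$ depending only on $n$, we have
$$\|\mathcal Eh_0\|^2\leq Ce^{-(n-1)R}S~.$$

\step1 We fix the gauge. The tensor $h_0-h$ is tame. Let $Z$ be the solution in the Sobolev space $H^1$ of $\nabla^*\nabla Z+(n-1)Z=\beta(h_0-h)$. Recall that tensors supported away from $\Sigma$ are dense in $H^1$, because $\Sigma$ has codimension two. We claim that $\nabla^2Z\in L^2$ (compare \cite{Mon06}).

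Near $\Sigma_j$ write $Z=Z_0+Z_1$, where $Z_0$ is the average over $\theta$. Read on $\Hyp^n$, the field $Z_0$ is an $H^1$ solution of an elliptic equation with smooth right-hand side, so it is tame. The field $Z_1$ solves the homogeneous equation. In the cylindrical frame, $\nabla_{\partial_\theta}$ differs from $\partial_\theta$ by a matrix of norm at most $\cosh r$ that is independent of $\theta$. On each meridian circle of small radius we therefore have
$$\int|\nabla_{\partial_\theta/\sinh r}Z_1|^2\geq\frac{(2\pi/\alpha_j-\cosh r)^2}{\sinh^2r}\int|Z_1|^2\geq\frac\kappa{r^2}\int|Z_1|^2~,$$
where $\kappa>1$ because $\alpha_j<\pi$. Let $\phi=\psi(r)/\max(r,\epsilon)$, where $\psi$ is a fixed cut-off function with small support, equal to $1$ near $0$. Testing the equation against $\phi^2Z_1$ gives $\int|\nabla(\phi Z_1)|^2\leq\int|\nabla\phi|^2|Z_1|^2$. So $(\kappa-1)\int r^{-2}\phi^2|Z_1|^2$ is bounded independently of $\epsilon$, and $r^{-2}Z_1\in L^2$. Interior estimates on balls of radius comparable to $r$ prove the claim.

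\step2 The tensor $k=h_0-h-\mathcal L_Zg$ is thus in $H^1$, with $\beta(k)=0$ and $\mathcal Ek=\mathcal Eh_0$. Koiso's inequality $\|\nabla k'\|^2\geq n\|k'\|^2$ for compactly supported trace-free symmetric tensors $k'$ \cite[Section 12.H]{Besse} extends to $H^1$ by density. Treating the trace separately, we get $\langle\mathcal Ek,k\rangle\geq(n-2)\|k\|^2$. Hence
$$\|k\|^2\leq Ce^{-(n-1)R}S~.$$

\step3 On the shell $1\leq r\leq2$ about $\Sigma_j$ we have $\mathcal Kk=a_j\mathcal Kb$. Pair this identity with $a_j\chi(r)\mathcal Kb$, for a fixed non-zero bump function $\chi\geq0$ supported in $(1,2)$. Integrating by parts twice and summing over $j$, we get $S\leq C\sqrt S\,\|k\|$. Thus $S\leq Ce^{-(n-1)R}S$, and $S=0$ if $R$ is large. Then $h_0=0$ and $k=0$, so $h=-\mathcal L_Zg$.
\end{proof}

\section{Decreasing the cone angles}\label{sec:decrease}

This section contains the proof of Theorem \ref{teo:lines}. The main point is that the singular locus cannot approach itself while the angles decrease.

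\subsection{Chords do not shrink}

We need two facts on Euclidean cone 3-manifolds. They are proved by Porti and Weiss \cite[Sections 1--3]{PW}, building on \cite{Weiss}.

\begin{theorem}[Porti--Weiss]\label{teo:PW}
Let $Y$ be a closed orientable Euclidean cone 3-manifold singular along a link $\Sigma_Y$ with $q$ components and cone angles less than $\pi$. Suppose that the linear holonomy $\rho_0\colon\Lambda=\pi_1(Y\smallsetminus\Sigma_Y)\to\SO(3)$ is irreducible.
\begin{enumerate}
\item The cocycles $u\in Z^1_{\rho_0}(\Lambda,\R^3)$ with $u(m)\in\mathrm{Im}(\rho_0(m)-1)$ for all meridians $m$ form a space of dimension $4$, spanned by the coboundaries and the translation part of the holonomy.
\item Each vector in $(0,\pi)^q$ is the angle vector of a cone structure on $(Y,\Sigma_Y)$ of exactly one curvature in $\{-1,0,1\}$. The Euclidean vectors form a smooth hypersurface normal to the vector of singular lengths, and increasing the angles leads to the spherical side.
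\end{enumerate}
\end{theorem}

By (2), no hyperbolic cone structure on $(Y,\Sigma_Y)$ has all its angles close to, and at least as large as, those of $Y$.

\begin{prop}\label{prop:chords}
Let $g_i$ be hyperbolic cone structures on $(M,\Sigma)$ with volume bounded away from zero. Suppose that their angle vectors $\alpha^i$ converge to $\alpha^\infty\in[0,\pi)^s$, with $\alpha^i_j\geq\alpha^\infty_j$ for all $i,j$. Then the lengths $\delta_i$ of their shortest chords are bounded away from zero.
\end{prop}

\begin{proof}
Suppose that $\delta_i\to0$, and divide all lengths by $\delta_i$. We pass to subsequences without further mention.

\step1 We construct a Euclidean limit. Let $x_i\in\Sigma_j$ be an end of a shortest chord. By \eqref{eq:tube} we have $\alpha_j^\infty\geq1$. We claim that the rescaled injectivity radius of $\Sigma_j$ at $x_i$ is bounded below.

If not, there are non-trivial $\gamma_i\in\pi_1\Sigma_j$ that move a lift of $x_i$ by $o(1)$. As isometries of the rescaled $\Hyp^n_{\alpha^i_j}$, they converge to an isometry of the Euclidean model with a fixed point. Point stabilisers are compact, so for some fixed $p\geq1$ the element $\gamma_i^p$ moves the other end of the lifted chord by less than $1/2$. As $\pi_1\Sigma_j$ is torsion-free and acts freely, this contradicts Lemma \ref{lem:contact}.

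Hence the ball of radius $1/2$ about $x_i$ has volume bounded below. By the Bishop--Gromov inequality, so do balls of any fixed radius at bounded distance from $x_i$. The tube of radius $1/2$ about $\Sigma$ is embedded. So at bounded distance from $x_i$ the cone angles and the injectivity radius of $\Sigma$ are bounded below, and so is the injectivity radius at a definite distance from $\Sigma$ \cite{CGT}. The pointed manifolds therefore converge smoothly to a complete Euclidean cone $n$-manifold.

We call \emph{blow-up} any such smooth limit, for any choice of base points, that contains a chord of length $1$. We have just found one. A blow-up has cone angles less than $\pi$ and no chord shorter than $1$. Its compact subsets embed in $(M,\Sigma)$ by maps that are asymptotically isometric for the rescaled metrics.

\step2 Choose a blow-up $E=\R^d\times E'$ with $d$ maximal. A unit chord $\sigma$ is orthogonal to the singular locus, so it lies in a slice $E'$. We claim that $E'$ is compact.

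Otherwise, let $f$ be the Busemann function of a ray in $E'$. It is convex and $1$-Lipschitz. From each point $z$ starts an \emph{asymptotic ray}, along which $f$ increases with unit speed. If $\xi$ is its direction, Toponogov's theorem and convexity give
\begin{equation}\label{eq:busemann}
f(\exp_ztv)\geq f(z)+t\cos\angle(v,\xi)
\end{equation}
along every geodesic with unit initial vector $v$. Suppose that $z$ is singular and $v$ is normal to the singular locus. Since the cone angle is less than $\pi$, we have $\angle(v,\xi)\leq\pi/2$, with equality only if $\xi$ is tangent to the singular locus. Apply this at both ends of $\sigma$. We find that $f$ is constant on $\sigma$, and that every asymptotic ray from an end of $\sigma$ is contained in the singular locus.

Now let $\xi$ be the direction of an asymptotic ray from the midpoint $z$ of $\sigma$. In a flat neighbourhood of the interior of $\sigma$, the inequality \eqref{eq:busemann} reads $f\geq f(z)+\langle\xi,\cdot-z\rangle$. Thus $\xi$ is orthogonal to $\sigma$, and $f$ increases with unit speed along a short segment in direction $\xi$ from any interior point of $\sigma$. Such a segment followed by an asymptotic ray is minimising, hence is itself an asymptotic ray. These parallel rays avoid the singular locus and sweep out a flat half-strip. Its two sides are asymptotic rays from the ends of $\sigma$, so they are singular.

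There is thus a singular ray $\tau$ with a unit chord at each of its points. The singular component containing $\tau$ is a complete flat manifold, so it has positive injectivity radius. As in Step 1, the pointed spaces $(E,\tau(t))$ subconverge smoothly as $t\to\infty$. The limit $\R^d\times E''$ is a blow-up by a diagonal argument. The ray $\tau$ gives a line in $E''$, and the splitting theorem contradicts the maximality of $d$. This proves the claim.

\step3 We have $d\geq1$, for otherwise the diameter and the volume of $g_i$ would tend to zero. If $\dim E'\geq3$, the singular locus of $E'$ contains a closed geodesic. Then, before rescaling, the injectivity radius of $\Sigma$ tends to zero. By Mostow rigidity $n=4$, so $\dim E'=3$. If the universal cover of this compact space $E'$ is not compact, it contains a line and splits. We are left with two cases:
\begin{itemize}
\item[(a)] $E$ is covered by $\R^{n-2}\times S$, where $S$ is a simply connected cone surface;
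\item[(b)] $n=4$ and $E$ is covered by $\R\times Y$, where $Y$ is a closed simply connected cone 3-manifold.
\end{itemize}

\step4 We exclude (a). The surface $S$ contains a chord, so it is not a cone and has at least two cone points. Each has curvature between $\pi$ and $2\pi$. By the theorems of Cohn-Vossen and Gauss--Bonnet, $S$ is a sphere with three cone points, that is, the double of an acute triangle. A chord other than a side is at least twice as long as the least height, hence longer than the shortest side. So the unit chord is a side.

We obtain, in the holonomy group of $g_i$, three meridian rotations with $\mu_1\mu_2\mu_3=1$. The axes $A,B$ of $\mu_1,\mu_2$ are those of a chord of length less than $2\delta_i$. By Lemma \ref{lem:slide} they are at positive distance. Let $p$ be a fixed point of $\mu_3$. Then $p'=\mu_2p=\mu_1^{-1}p$ differs from $p$, and both $A$ and $B$ lie in the hyperplane bisecting $p$ and $p'$. Their common perpendicular and the normal to this hyperplane span a copy of $\Hyp^2$ orthogonal to $A$ and $B$. The three rotations are the standard extensions of rotations of this plane. Their centres form a hyperbolic triangle whose angles are half the cone angles, or the supplements of these. So the three cone angles of $g_i$ have sum less than $2\pi$. But their limits have sum $2\pi$, and $\alpha^i_j\geq\alpha^\infty_j$. This is a contradiction.

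\step5 We exclude (b). The group $\Lambda=\pi_1(Y\smallsetminus\Sigma_Y)$ is normally generated by meridians. A line invariant under the linear holonomy $\rho_0$ would be the axis of every meridian, so it would be fixed pointwise. This would give a non-zero parallel vector field, which is the gradient of a function on the compact space $Y$. That is impossible, so $\rho_0$ is irreducible and Theorem \ref{teo:PW} applies.

The holonomy of $g_i$ induces a representation $\rho_i$ of $\Lambda$ on $\R^{1,4}=\R e_0\oplus\R^3\oplus\R e_4$. Placing the base point at $e_0$, we may assume that $\rho_i\to1\oplus\rho_0\oplus1$. We claim that $\rho_i$ fixes a non-zero vector for large $i$. If not, its coboundaries form a space of dimension $5$. These spaces converge to a $5$-dimensional space of cocycles of $1\oplus\rho_0\oplus1$. For each meridian $m$, the planes $\mathrm{Im}(\rho_i(m)-1)$ converge to $\mathrm{Im}(\rho_0(m)-1)$, so the limit cocycles satisfy $u(m)\in\mathrm{Im}(\rho_0(m)-1)$. Their components along $e_0$ and $e_4$ are homomorphisms vanishing on meridians, hence zero. This contradicts Theorem \ref{teo:PW}(1).

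Let $v_i\neq0$ be a fixed vector. It lies in the linear spans of the two axes of a chord of length less than $2\delta_i$, so it is spacelike by Lemma \ref{lem:slide}. Thus $\rho_i$ preserves the hypersurface $H_i\subset\Hyp^4$ through $e_0$ that is equidistant from $v_i^\perp$. It is a space of constant negative curvature, with principal curvatures less than $1$, and the meridians act on it as rotations by the cone angles of $g_i$. After rescaling, $H_i$ converges to an invariant hyperplane of $\R^3\times\R$, which must be $\R^3$. In projective coordinates, the actions on $H_i$ therefore converge to the Euclidean holonomy of $Y$. By the Ehresmann--Thurston principle they are, for large $i$, holonomies of cone structures of constant negative curvature on $(Y,\Sigma_Y)$, with the cone angles of $g_i$. As $\alpha_j^i\geq\alpha_j^\infty$, this contradicts Theorem \ref{teo:PW}(2).
\end{proof}

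\subsection{Compactness}

\begin{prop}\label{prop:compact}
Let $g_i$ be hyperbolic cone structures on $(M,\Sigma)$ with angles in a compact subset of $(0,\pi)$, bounded volume, and $\delta_i\geq\delta_0>0$. Up to diffeomorphisms of the pair, a subsequence converges to a hyperbolic cone structure on $(M,\Sigma)$.
\end{prop}

\begin{proof}
All constants below are independent of $i$.

\step1 We bound from below the length $\ell$ of a primitive closed geodesic $\gamma$ contained in $\Sigma$ or in $M\smallsetminus\Sigma$. Suppose that $\ell$ is small. Let $N$ be the quotient of $\Hyp^n_{\alpha_j}$ or of $\Hyp^n$ by the screw motion $\varphi$ that models a neighbourhood of $\gamma$. The rotational part of $\varphi^2$ lies in a torus of dimension $k=\lfloor(n-1)/2\rfloor$. By the pigeonhole principle, some non-zero power of $\varphi$ has translation length and rotation angles at most $C\ell^{1/(k+1)}$. Fix a small $\epsilon<\delta_0$. This power moves by at most $\epsilon$ all points within distance $R$ of the axis of $\varphi$, where $e^R=c\,\ell^{-1/(k+1)}$ and $c>0$ depends on $\epsilon$.

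The normal exponential map of $\gamma$ is a local isometry on the tube of radius $R$ in $N$, and sends regular points to regular points. Indeed, at the first radius where this fails, a regular point $y$ is mapped into $\Sigma$. It is at distance at least $\delta_0$ from the singular set of $N$. So it is the base of a regular geodesic loop of length at most $\epsilon$, which gives a chord as in Lemma \ref{lem:contact}. This is impossible.

Let $W\subset N$ consist of the points at distance less than $R-1$ from $\gamma$ and more than $1$ from the singular set. We claim that $W$ embeds in $M$. Suppose that $p,p'\in W$ have the same image $q$. The unit ball about $q$ is regular. The short loops at $p$ and $p'$ give loops at $q$ with loxodromic holonomies $a$ and $a'$, both of which move a unit ball by at most $\epsilon$. We apply Zassenhaus's argument. If $\epsilon$ is small, the commutators $a_1=a'$, $a_{l+1}=[a,a_l]$ tend to the identity. They are holonomies of geodesic loops at $q$ whose lengths tend to zero, so they are eventually trivial. If $a_{l+1}$ preserves the axis of $a$, then the loxodromic $a_laa_l^{-1}$ has this axis, so $a_l$ preserves it too. Thus $a$ and $a'$ have the same axis. The perpendiculars from $p$ and $p'$ to $\gamma$ then have the same image in $M$, and end where $\gamma$ has the same tangent line. Since $\gamma$ is primitive, $p=p'$.

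It follows that
$$\Vol(g_i)\geq\Vol(W)\geq c'\ell\,e^{(n-1)R}=c''\,\ell^{\,1-(n-1)/(k+1)}~.$$
The exponent is negative because $n\geq4$. So $\ell$ is bounded below.

\step2 Set $r_0=\delta_0/4$. By Step 1 the embedded tube about $\Sigma$ has bounded geometry. Hence there is $\epsilon'\in(0,r_0)$, smaller than the bound of Step 1, such that no geodesic loop of length less than $\epsilon'$ is based at distance exactly $r_0$ from $\Sigma$.

Suppose that such a loop is based farther away. Move its base point along the geodesic towards the axis, fixed set, or ideal fixed point of its holonomy. The loop follows with decreasing length, so the base point never reaches distance $r_0$ from $\Sigma$. Since $M$ is compact, the length cannot tend to zero. The holonomy is therefore loxodromic, and we reach a closed geodesic shorter than $\epsilon'$, contradicting Step 1.

So the injectivity radius is bounded below outside the tube. Balls of a fixed radius have volume bounded below, hence the diameter is bounded, and we conclude by Cheeger--Gromov compactness.
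\end{proof}

\subsection{Reaching angle zero}

\begin{proof}[Proof of Theorem \ref{teo:lines}]
Set $\alpha(t)=\alpha-tc$, and let $T>0$ be the first time at which a coordinate vanishes. Call a cone structure with angles $\alpha(t)$ \emph{flexible} if $\alpha(t)$ is not isolated in the intersection of its germ $\mathcal A$ with the line $\alpha+\R c$. Since $\mathcal A$ is analytic, this intersection is then a whole neighbourhood of $\alpha(t)$ in the line. By Proposition \ref{prop:local}, we must show that the given structure $g$ is not flexible.

Suppose that it is. Let $I$ be the set of $t\in[0,T)$ for which there is a flexible structure with angles $\alpha(t)$ and volume
$$\Vol(g)+\frac t{n-1}\sum_jc_jV_j~.$$
It contains $0$, and it is open by \eqref{eq:schlafli}. Take $t_i\in I$ increasing to $t_*=\sup I>0$, with corresponding structures $g_i$. Their volumes are bounded above and below, and $\alpha(t_*)\in[0,\pi)^s$. By Proposition \ref{prop:chords} we have $\delta_i\geq\delta_0>0$.

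If $t_*<T$, Proposition \ref{prop:compact} gives a limit structure with angles $\alpha(t_*)$ and the required volume. It is flexible, being approximated by the $g_i$. So $t_*\in I$, contradicting openness.

Thus $t_*=T$, and some angle $\alpha_j=\alpha_j(t_i)$ tends to zero. By \eqref{eq:tube} we have $\sinh L_j\geq\delta_0/\alpha_j$. The embedded tube of radius $L_j/2$ about $\Sigma_j$ has volume
$$\frac{\alpha_jV_j}{n-1}\left(\cosh^{n-1}\frac{L_j}2-1\right)\geq\mathrm{const}\cdot\alpha_j^{(3-n)/2}~.$$
Since $n\geq4$ this tends to infinity, a contradiction.
\end{proof}

\section{The volume in odd dimension}\label{sec:odd}

We now prove Theorem \ref{teo:odd}. In the first two subsections $n\geq5$ is odd and the cone angles are arbitrary. Passing to a double cover, we may assume that $M$ is oriented.

\subsection{The complexified volume}

Extend the Minkowski product bilinearly to $\C^{n+1}=\C^{n-1}\oplus\C^2$, and consider the quadric
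$$Q=\{z\in\C^{n+1}\,|\,-z_0^2+z_1^2+\ldots+z_n^2=-1\}~.$$
The volume form of $\Hyp^n\subset Q$ extends to a closed holomorphic $n$-form $\Omega$, invariant under $\SO(n+1,\C)$. The quadric retracts by deformation onto the $n$-sphere on which $z_0$ is real and $z_1,\ldots,z_n$ are imaginary. The integral of $\Omega$ over this sphere is $\pm i^n\Vol(S^n)$, which is \emph{purely imaginary} because $n$ is odd.

The hyperbolic metric of $\Sigma_j$ is unique. Fix its holonomy $\sigma_j\colon P_j\to\pi_1\Sigma_j\to\OO(1,n-2)$, and let $D_j\colon\widetilde{\partial_jX}\to\Hyp^{n-2}\subset Q$ be the projection to $\widetilde\Sigma_j$ followed by the developing map.

\begin{defi}[The variety $\mathcal R$]
We denote by $\mathcal R$ the complex affine algebraic set of tuples $p=(\rho,(h_j),(\chi_j))$, where $\rho\colon\Pi\to\SO(n+1,\C)$ and $\chi_j\colon P_j\to\OO(2,\C)$ are representations, $h_j\in\OO(n+1,\C)$, and
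$$\rho|_{P_j}=h_j(\sigma_j\oplus\chi_j)h_j^{-1}~,\qquad\chi_j(m_j)\in\SO(2,\C)~.$$
\end{defi}

The eigenvalue of $\chi_j(m_j)$ on a fixed isotropic line is a regular function $\lambda_j\colon\mathcal R\to\C^*$. A cone structure $g$ gives a real point $p_0\in\mathcal R$, with $\lambda_j=e^{i\alpha_j}$. By the rigidity of $\Sigma_j$, nearby cone structures give real points near $p_0$. Conversely, all real points near $p_0$ come from cone structures, by the Ehresmann--Thurston principle.

A point $p\in\mathcal R$ defines a flat bundle over $X$ with fibre $Q$, and the maps $h_jD_j$ define a section over $\partial X$. Since $Q$ is $(n-1)$-connected, this section extends to a smooth section $F$ over $X$. Two extensions are homotopic, relative to $\partial X$, outside a ball. So $\int_XF^*\Omega$ is well defined modulo $i\Vol(S^n)\Z$, and
$$v(p)=\mathrm{Re}\int_XF^*\Omega$$
is a single-valued function on $\mathcal R$. For a cone structure we may take the developing map as $F$, and the integral is then the volume.

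Near any given point of $\mathcal R$, the section $F$ can be chosen holomorphically in $p$. Indeed, a partition of unity gives such a family of sections of the flat $\C^{n+1}$-bundle with the prescribed boundary values, and we rescale them into $Q$. Thus $v$ is locally the real part of a holomorphic function $I$.

\subsection{Constancy of the volume}

\begin{proof}[Proof of Theorem \ref{teo:odd}]
Suppose that the volume is not locally constant at $g$. Then there is a real semialgebraic arc in $\mathcal R$, made of cone structures, along which it is not constant. We may assume that the Zariski closure of the arc is an irreducible complex curve. Let $\mathcal C$ be its normalisation, which is a compact Riemann surface minus finitely many points.

The local differentials $dI=2\partial v$ define a holomorphic $1$-form on $\mathcal C$. Along the arc, $I$ equals the volume up to a locally constant period. So \eqref{eq:schlafli} gives
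$$2\partial v=-\frac1{n-1}\sum_jV_j\frac{d\lambda_j}{i\lambda_j}$$
along the arc, and hence on all of $\mathcal C$. Taking real parts, the form $\sum_jV_j\,d\arg\lambda_j=-(n-1)\,dv$ is exact. Integrating around a puncture $x$, we find
$$\sum_jV_j\,\mathrm{ord}_x\lambda_j=0~.$$
The harmonic function $\sum_jV_j\log|\lambda_j|$ is therefore bounded near every puncture, so it is constant. Then $\sum_jV_j\,d\lambda_j/\lambda_j=0$, and $v$ is constant on $\mathcal C$. This contradicts the choice of the arc.
\end{proof}

\subsection{Conclusion of the proofs}

We return to arbitrary $n\geq4$.

\begin{proof}[Proof of Theorem \ref{teo:main}]
Case (1) is Theorem \ref{teo:lines} with $s=1$. In case (2), the cone angle is locally constant by Theorem \ref{teo:odd} and \eqref{eq:schlafli}, and Proposition \ref{prop:local} applies. For case (3), apply \eqref{eq:tube} to a component with $L_j=\delta$. We get $\sinh\delta/\delta\geq1/\varepsilon_n$, so $\delta\geq2R_n$ if $\varepsilon_n$ is small. We conclude by Propositions \ref{prop:small} and \ref{prop:local}.
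\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:algebraic}]
The representations $\Pi\to\mathrm{Isom}(\Hyp^n)$ that send the meridian to a non-trivial rotation form a semialgebraic set defined over $\mathbb Q$. Consider the subset of points near which the trace $n-1+2\cos\alpha$ of the meridian is constant. It is also semialgebraic over $\mathbb Q$, and it has finitely many connected components. So the trace takes finitely many values on it, and these are algebraic. By Theorem \ref{teo:main}, this subset contains the holonomy of every cone structure in the statement.
\end{proof}

\begin{thebibliography}{Mon06}

\bibitem[BBI01]{BBI} D.~Burago, Y.~Burago, and S.~Ivanov. \emph{A course in metric geometry}. Amer. Math. Soc., 2001.

\bibitem[Bes87]{Besse} A.~L. Besse. \emph{Einstein manifolds}. Springer, 1987.

\bibitem[BLP05]{BLP} M.~Boileau, B.~Leeb, and J.~Porti. Geometrization of 3-dimensional orbifolds. \emph{Ann. of Math. (2)}, 162:195--290, 2005.

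\bibitem[CGT82]{CGT} J.~Cheeger, M.~Gromov, and M.~Taylor. Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds. \emph{J. Differential Geom.}, 17:15--53, 1982.

\bibitem[CHK00]{CHK} D.~Cooper, C.~D. Hodgson, and S.~P. Kerckhoff. \emph{Three-dimensional orbifolds and cone-manifolds}. MSJ Memoirs 5, 2000.

\bibitem[Dan13]{Dan} J.~Danciger. A geometric transition from hyperbolic to anti-de Sitter geometry. \emph{Geom. Topol.}, 17:3077--3134, 2013.

\bibitem[FP20]{FP} J.~Fine and B.~Premoselli. Examples of compact Einstein four-manifolds with negative curvature. \emph{J. Amer. Math. Soc.}, 33:991--1038, 2020.

\bibitem[Gai15]{Gai} A.~A. Gaifullin. The analytic continuation of volume and the Bellows conjecture in Lobachevsky spaces. \emph{Sb. Math.}, 206:1564--1609, 2015.

\bibitem[GT87]{GT} M.~Gromov and W.~Thurston. Pinching constants for hyperbolic manifolds. \emph{Invent. Math.}, 89:1--12, 1987.

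\bibitem[HJ24]{HJ} U.~Hamenst\"adt and F.~J\"ackel. Negatively curved Einstein metrics on Gromov--Thurston manifolds. arXiv:2411.12956.

\bibitem[HK98]{HK} C.~D. Hodgson and S.~P. Kerckhoff. Rigidity of hyperbolic cone-manifolds and hyperbolic Dehn surgery. \emph{J. Differential Geom.}, 48:1--59, 1998.

\bibitem[Koj98]{Koj} S.~Kojima. Deformations of hyperbolic 3-cone-manifolds. \emph{J. Differential Geom.}, 49:469--516, 1998.

\bibitem[KS10]{KS10} S.~P. Kerckhoff and P.~A. Storm. From the hyperbolic 24-cell to the cuboctahedron. \emph{Geom. Topol.}, 14:1383--1477, 2010.

\bibitem[KS12]{KS12} S.~P. Kerckhoff and P.~A. Storm. Local rigidity of hyperbolic manifolds with geodesic boundary. \emph{J. Topol.}, 5:757--784, 2012.

\bibitem[Mon05]{Mon05} G.~Montcouquiol. On the rigidity of hyperbolic cone-manifolds. \emph{C. R. Math. Acad. Sci. Paris}, 340:677--682, 2005. Detailed version: Rigidit\'e infinit\'esimale de c\^ones-vari\'et\'es Einstein \`a courbure n\'egative, arXiv:math/0503195.

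\bibitem[Mon06]{Mon06} G.~Montcouquiol. D\'eformations Einstein infinit\'esimales de c\^ones-vari\'et\'es hyperboliques. arXiv:math/0603514.

\bibitem[MR18]{MR} B.~Martelli and S.~Riolo. Hyperbolic Dehn filling in dimension four. \emph{Geom. Topol.}, 22:1647--1716, 2018.

\bibitem[Per94]{Per} G.~Perelman. Proof of the soul conjecture of Cheeger and Gromoll. \emph{J. Differential Geom.}, 40:209--212, 1994.

\bibitem[PW07]{PW} J.~Porti and H.~Weiss. Deforming Euclidean cone 3-manifolds. \emph{Geom. Topol.}, 11:1507--1538, 2007.

\bibitem[RS19]{RS1} S.~Riolo and A.~Seppi. Geometric transition from hyperbolic to anti-de Sitter structures in dimension four. arXiv:1908.05112.

\bibitem[RS20]{RS2} S.~Riolo and A.~Seppi. Character varieties of a transitioning Coxeter 4-orbifold. arXiv:2006.15847.

\bibitem[Wan72]{Wang} H.-C. Wang. Topics on totally discontinuous groups. In \emph{Symmetric spaces}, pages 459--487. Dekker, 1972.

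\bibitem[Wei05]{Weiss} H.~Weiss. Local rigidity of 3-dimensional cone-manifolds. \emph{J. Differential Geom.}, 71:437--506, 2005.

\end{thebibliography}

\end{document}
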